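\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Blow-up for the planar Stokes system with drift]{Blow-up for the planar Stokes system with a drift of bounded energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Stokes system in the plane with a given divergence-free drift in the scale-invariant space $L^\infty_tL^2_x$. Without the pressure, solutions are H\"older continuous whatever the size of the drift. We show that this is false with the pressure. For every $q>2$ there is such a drift, smooth before the final time, for which the $L^q$ norm blows up for an open dense set of initial data. The Liouville theorem fails as well. These examples are as singular as the energy allows. If the energy of the drift may grow like a power of a logarithm, then almost all the energy of a solution can concentrate at a point.
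\end{abstract}

\maketitle

\noindent{\sl Keywords:} Stokes system with drift, critical spaces, blow-up, Liouville theorem

\smallskip
\noindent{\sl AMS Subject Classification:} 35Q35, 35B44, 35B53, 76D07

\section{Introduction}

This paper is concerned with the regularity of an incompressible field which diffuses in the plane and is transported by a given flow. The system reads
$$
(S)\qquad\left\{\begin{array}{l}
\partial_tv+b\cdot\nabla v-\Delta v+\nabla p=0,\\
\dive v=0,\qquad v|_{t=0}=v_0 .
\end{array}\right.
$$
The drift $b$ is prescribed and divergence free. The choice $b=v$ gives the Navier--Stokes equations.

We call a drift \emph{regular} on a time interval if it is real, smooth and divergence free, and has compact support on each compact subinterval. Let $L^2_\sigma$ be the space of divergence-free fields in $L^2(\R^2;\R^2)$, and let $\PP$ be the Leray projector. If $b$ is regular on $[0,T)$ and $v_0\in L^2_\sigma$, then $(S)$ has a unique solution in $C([0,T);L^2_\sigma)\cap L^2_{\rm loc}([0,T);H^1)$, and it is smooth for $t>0$. The question is what happens as $t$ tends to $T$.

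Two features of the Navier--Stokes equations remain in $(S)$.
\begin{itemize}
\item Scaling. If $v$ is a solution for the drift $b$, then $v(\lambda^2t,\lambda x)$ is a solution for the drift $\lambda b(\lambda^2t,\lambda x)$. The critical Lebesgue spaces for $b$ are therefore $L^m_tL^q_x$ with $1/m+1/q=1/2$.
\item Energy. Whatever the drift,
\begin{equation}\label{energy}
\|v(t)\|_{L^2}^2+2\int_0^t\|\nabla v(\tau)\|_{L^2}^2\,d\tau=\|v_0\|_{L^2}^2 .
\end{equation}
\end{itemize}

A critical drift with $m<\infty$ is small on short time intervals and can be treated as a perturbation. This covers the planar Leray class, which is contained in $L^4_tL^4_x$. L. Silvestre and V. Vicol \cite{SV} proved that H\"older regularity is propagated for a wider family of critical drifts; see also Q. S. Zhang \cite{Z}. These results do not apply to a large drift in the end point space $L^\infty_tL^2_x$.

For the scalar equation $\partial_tu+b\cdot\nabla u=\Delta u$, the size of the drift at the end point is irrelevant. After the work of H. Osada \cite{O}, it was shown by S. Friedlander and V. Vicol \cite{FV}, and by G. Seregin, L. Silvestre, V. \v Sver\'ak and A. Zlato\v s \cite{SSSZ}, that solutions are H\"older continuous as soon as $b\in L^\infty_tBMO^{-1}$. Moreover, bounded ancient solutions are constant \cite{SSSZ}. In the plane this class contains $L^\infty_tL^2_x$. Continuity can be lost for supercritical drifts \cite{SVZ}.

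The proofs of these results are of De Giorgi--Nash--Moser type, and the pressure prevents their use for $(S)$. The problem is to decide whether the conclusions nevertheless hold. It is the linear counterpart of the end point regularity problem for the Navier--Stokes equations solved in \cite{ESS}. Related linear questions are studied in \cite{SS}.

In the plane, no counterexample can come from the stationary problem, because there the hole-filling argument gives both continuity and the Liouville theorem (see \cite{SSSZ}). The situation is similar for parabolic systems with bounded measurable coefficients. De Giorgi's elliptic example \cite{DG} needs three dimensions, and planar blow-up was found only much later by C. Mooney \cite{M1,M2}. His examples are the closest results known to us, but they rely on the freedom to choose the second order coefficients. In $(S)$ the diffusion is the Laplacian, the drift acts in the same way on both components, and only the pressure couples them.

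Our main result gives a negative answer.

\begin{theo}\label{thm1}
Let $\e\in(0,1/2)$ and $T>0$. There exist a regular drift $b$ on $[0,T)$, a constant $M$ and a closed subspace $\cN\neq L^2_\sigma$ of $L^2_\sigma$ with the following properties. For all $t<T$,
\begin{equation}\label{critical}
\|b(t)\|_{L^2}+\sqrt{T-t}\,\|b(t)\|_{L^\infty}\le M,\qquad \supp b(t)\subset\bigl\{|x|\le M\sqrt{T-t}\bigr\}.
\end{equation}
If $v_0\in L^2_\sigma\setminus\cN$, then there is $c>0$ such that, for $t$ close to $T$ and all $q\in[2,\infty]$,
\begin{equation}\label{rate}
\|v(t)\|_{L^q}\ge c\,(T-t)^{-\frac12+\frac1q+\e}.
\end{equation}
Moreover, any nonzero $v_0\in L^2_\sigma$ lies outside $\cN$ after a suitable translation and dilation.
\end{theo}

Given $q>2$, the $L^q$ norm thus blows up if $\e$ is small enough. This happens for an open dense set of data, and in particular for some smooth compactly supported data. The same drift contradicts the Liouville theorem.

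\begin{theo}\label{thm2}
Let $\e\in(0,1/2)$. There exist a regular drift on $(-\infty,0)$ satisfying \eqref{critical} with $T=0$, and a smooth solution $v$ of the equations in $(S)$ on $(-\infty,0)\times\R^2$, such that $v$ is not constant in space, $\nabla p(t)\in L^2$, and
$$
\|v(t)\|_{L^\infty}+\|\nabla v(t)\|_{L^2}\le C|t|^{-\frac12+\e}\qquad\text{for }t\le-1.
$$
\end{theo}

One cannot take $\e=0$ in Theorem \ref{thm1}, because a drift of given size always preserves a little more than the energy. This is a version for $(S)$ of the classical higher integrability property of parabolic systems \cite{GS}.

\begin{theo}\label{thm3}
There is an absolute constant $c_0>0$ such that the following holds. Let $b$ be regular on $[0,T)$ with $\|b(t)\|_{L^2}\le M$, and let $0<s\le\min(1/2,c_0/M)$. If $v_0\in L^2_\sigma\cap H^s$, then $\|v(t)\|_{\dot H^s}\le\|v_0\|_{\dot H^s}$ for all $t<T$. In particular $v$ is bounded in $L^{2/(1-s)}$.
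\end{theo}

So the energy of such a solution cannot concentrate at a point. This last property is lost a few logarithms beyond the critical space.

\begin{theo}\label{thm4}
Let $\kappa>4$ and $\e\in(0,1/2)$. There exist a regular drift on $[0,1)$ with
$$
\|b(t)\|_{L^2}\le C\log^\kappa\frac e{1-t},
$$
and a smooth compactly supported $v_0\in L^2_\sigma$ of norm $1$, such that
$$
\forall\rho>0,\qquad\limsup_{t\to1}\|v(t)\|_{L^2(|x|<\rho)}\ge1-\e .
$$
As $t\to1$, the solution has a weak limit of norm at most $\e$, and \eqref{energy} fails at $t=1$.
\end{theo}

We do not claim that the exponent $4$ is optimal. Nor are our drifts solutions of the Navier--Stokes equations.

The mechanism is elementary. Rotate a disc rigidly through one full turn, without viscosity. A transported scalar returns to its initial state, but a divergence-free field does not. On fields of angular frequency two, the turn acts as the orthogonal reflection which reverses the vortex sheet carried by the boundary of the disc. When two concentric discs have radii in the ratio $\sqrt2$, their sheets make an angle $\pi/3$ in $L^2$. The product of the two reflections then sends the larger sheet, up to sign, exactly onto the smaller one. Viscosity is handled by alternating fast stirring with periods of rest, a device which goes back to the dynamo of G. Backus \cite{B}.

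Section \ref{sec2} derives the four theorems from three lemmas, which are proved in Section \ref{sec3}. The Appendix collects the elementary and classical facts that we use.

\section{Proof of the theorems}\label{sec2}

We allow complex solutions of $(S)$; their real and imaginary parts are real solutions. Let $B_R$ be the disc of radius $R$ centered at the origin. Let $J$ be the rotation of angle $\pi/2$, and put $Q_\alpha=e^{\alpha J}$ and $\nabla^\perp=J\nabla$. Define
$$
\cH=\bigl\{v\in L^2(\R^2;\C^2):\ \dive v=0,\ \ v(Q_\alpha x)=e^{2i\alpha}Q_\alpha v(x)\ \text{ for all }\alpha\bigr\}.
$$
By Lemma \ref{lemA}, each $v\in\cH$ can be written in polar coordinates as $v=\nabla^\perp\bigl(f_v(r)e^{2i\theta}\bigr)$. We call $f_v$ the profile of $v$. Let $V_R\in\cH$ be the field with profile
$$
\min(r/R,R/r)^2 .
$$
The dilation $D_\lambda v(x)=\lambda^{-1}v(x/\lambda)$ is unitary on $\cH$. It satisfies $D_\lambda V_R=V_{\lambda R}$ and $\|D_\lambda v\|_{\dot H^s}=\lambda^{-s}\|v\|_{\dot H^s}$.

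All our drifts have the form $b=\Omega(t,x)Jx$ with $\Omega$ real and radial in $x$. They are divergence free, and $(S)$ then commutes with rotations. Differentiating the relation which defines $\cH$ gives $Jx\cdot\nabla v=(2i+J)v$. Hence on $\cH$ the system $(S)$ becomes
\begin{equation}\label{reduced}
\partial_tv+A_{\Omega(t)}v=\Delta v,\qquad A_\Omega v=\PP\bigl(\Omega\,(2i+J)v\bigr).
\end{equation}
The operator $A_\Omega$ is skew-adjoint on $\cH$, with norm at most $3\|\Omega\|_{L^\infty}$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $R_j=2^{-j/2}$. For $N\ge1$, define $\Omega_N$ on $[0,4\pi N)$ by setting, for $0\le j<N$,
$$
\Omega_N(t)=\mathbf 1_{B_{R_{j+1}}}\ \text{ if }0\le t-4\pi j<2\pi,\qquad
\Omega_N(t)=\mathbf 1_{B_{R_j}}\ \text{ if }2\pi\le t-4\pi j<4\pi .
$$
Let $U_N$ be the propagator of the inviscid equation $\partial_tv+A_{\Omega_N(t)}v=0$ from time $0$ to time $4\pi N$. It can be computed exactly.

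\begin{lemma}\label{lem1}
For $v\in\cH$, put $d_j(v)=f_v(R_{j+1})-\frac12f_v(R_j)$. Then
$$
U_Nv=v+f_v(1)\bigl((-1)^NV_{R_N}-V_1\bigr)+2\sum_{j=0}^{N-1}d_j(v)\bigl(V_{R_j}-V_{R_{j+1}}\bigr).
$$
In particular $U_NV_1=(-1)^NV_{R_N}$.
\end{lemma}

The next lemma restores the viscosity and the smoothness of the drift.

\begin{lemma}\label{lem2}
Let $N\ge1$ and $s\in(0,1/2)$. For each $\nu\in(0,1]$ there is a function $\Omega_N^\nu\in C_c^\infty((0,4\pi N)\times B_1)$, radial in $x$ and with values in $[0,1]$, with the following property. The propagator $U^\nu_N$ of
$$
\partial_tv+A_{\Omega_N^\nu(t)}v=\nu\Delta v
$$
from time $0$ to time $4\pi N$ satisfies, for all $v\in\cH$,
$$
\|U_N^\nu v-U_Nv\|_{L^2}\le C_{N,s}\,\nu^{s/2}\min\bigl(\|v\|_{H^s},\|\nabla v\|_{L^2}\bigr).
$$
\end{lemma}

\noindent\emph{End of the proof of Theorem \ref{thm1}.}
By scaling, it is enough to treat one value of $T$. Let $N$ be even and put $\Lambda=2^{N/2}$, so that $R_N=1/\Lambda$. The parameters $N$ and $\nu$ will be fixed below.

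\smallskip
\emph{The drift.} Put $t_1=4\pi N\nu+\Lambda^{-2}$. On $[0,t_1]$ define
$$
b_0(t,x)=\nu^{-1}\Omega_N^\nu(t/\nu,x)\,Jx,
$$
where $\Omega^\nu_N$ is given by Lemma \ref{lem2} with $s=1/4$ and is extended by zero. Set $T=t_1/(1-\Lambda^{-2})$ and $t_n=T(1-\Lambda^{-2n})$, and let
\begin{equation}\label{drift}
b(t,x)=\Lambda^nb_0\bigl(\Lambda^{2n}(t-t_n),\Lambda^nx\bigr)\qquad\text{for }t_n\le t\le t_{n+1}.
\end{equation}
This drift is regular on $[0,T)$. It satisfies \eqref{critical}, because $T-t$ is comparable to $\Lambda^{-2n}$ on $[t_n,t_{n+1}]$.

On $\cH$, the propagator of $(S)$ from $0$ to $t_1$ is $e^{\Lambda^{-2}\Delta}U^\nu_N$. Since $D_\Lambda e^{\Lambda^{-2}\Delta}=e^\Delta D_\Lambda$, every solution with values in $\cH$ satisfies
\begin{equation}\label{iterate}
v(t_n)=D_\Lambda^{-n}\,\cT^nv(0),\qquad\text{where }\cT=e^\Delta D_\Lambda U_N^\nu .
\end{equation}

\smallskip
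\emph{The operator $\cT$ is almost of rank one.} Let $\cX$ be the completion of $\cH\cap H^1$ for the norm $\|v\|_\cX=\|\nabla v\|_{L^2}$. By \eqref{sup}, it is a space of bounded fields, and $|f_v(R)|\le R\|v\|_\cX$. Define
$$
\Phi=e^\Delta V_1,\qquad Pv=f_v(1)\,\Phi .
$$
The operator $P$ is bounded on $\cX$ and depends neither on $N$ nor on $\nu$. By \eqref{repro}, its nonzero eigenvalue is
$$
\mu_0=f_\Phi(1)=\frac1{8\pi}\|e^{\Delta/2}V_1\|_{L^2}^2>0 .
$$
For $v\in\cH\cap H^1$, Lemma \ref{lem1} gives
$$
D_\Lambda U_Nv-f_v(1)V_1=D_\Lambda v-f_v(1)V_\Lambda+2\sum_{j=0}^{N-1}d_j(v)\bigl(V_{\Lambda R_j}-V_{\Lambda R_{j+1}}\bigr).
$$
We have $\|D_\Lambda v\|_\cX=\Lambda^{-1}\|v\|_\cX$, $\|V_\rho\|_{\dot H^{1/4}}=C\rho^{-1/4}$ and $|d_j(v)|\le2R_j\|v\|_\cX$. Apply $e^\Delta$ and use \eqref{heat}. Since $\sum_jR_j^{3/4}$ converges, we find
$$
\|e^\Delta D_\Lambda U_Nv-Pv\|_\cX\le C_0\Lambda^{-1/4}\|v\|_\cX
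$$
with an absolute constant $C_0$. By Lemma \ref{lem2} and \eqref{heat} again,
\begin{equation}\label{rankone}
\|(\cT-P)v\|_\cX\le\bigl(C_0\Lambda^{-1/4}+C_N\nu^{1/8}\bigr)\|v\|_\cX .
\end{equation}
In particular $\cT$ extends to a bounded operator on $\cX$.

Let $\eta$ be the number associated with $P$ and $\delta=\mu_0/2$ by the perturbation theorem recalled in the Appendix. First choose $N$ so large that
$$
C_0\Lambda^{-1/4}\le\eta/2\qquad\text{and}\qquad\Lambda^{-2\e}\le\mu_0/2 .
$$
Then choose $\nu$ so small that $C_N\nu^{1/8}\le\eta/2$. We obtain an eigenvalue $\mu$ of $\cT$, an eigenvector $\Psi$, and a nonzero continuous linear form $\ell$ on $\cX$ with $\ell\circ\cT=\mu\ell$, such that
\begin{equation}\label{spectral}
|\mu|\ge\tfrac34\mu_0,\qquad|f_\Psi(1)|\ge\tfrac12\mu_0,\qquad
\|\cT^nv-\mu^n\ell(v)\Psi\|_\cX\le C(\mu_0/2)^n\|v\|_\cX .
\end{equation}

\smallskip
\emph{Blow-up.} The orthogonal projection of divergence-free fields onto $\cH$ is
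$$
\Pi v=\frac1{2\pi}\int_0^{2\pi}e^{-2i\alpha}Q_{-\alpha}v(Q_\alpha\,\cdot)\,d\alpha .
$$
It commutes with $(S)$ and is a contraction on each $L^2(B_R)$. By \eqref{heat}, $\cT$ maps $\cH$ continuously into $\cH\cap H^1$. Hence there is $\varphi\in\cH$ such that
$$
\ell(\cT\Pi v_0)=(v_0\,|\,\varphi)_{L^2}.
$$
We have $\varphi\ne0$, because $\ell\circ\cT=\mu\ell$ and $\cH\cap H^1$ is dense in $\cX$. Therefore
$$
\cN=\{v_0\in L^2_\sigma:\ (v_0\,|\,\varphi)_{L^2}=0\}
$$
is a proper closed subspace of $L^2_\sigma$.

Let $v_0\notin\cN$. By \eqref{iterate}, \eqref{local} and \eqref{spectral}, we have for large $n$
$$
\|v(t_n)\|_{L^2(B_{\Lambda^{-n}})}\ge\|\cT^n\Pi v_0\|_{L^2(B_1)}\ge|f_{\cT^n\Pi v_0}(1)|\ge c|\mu|^n\ge c\Lambda^{-2n\e}.
$$
H\"older's inequality gives $\|v(t_n)\|_{L^q}\ge c\Lambda^{n(1-2/q-2\e)}$, which is \eqref{rate} at the times $t_n$.

For $t_{n-1}\le t\le t'\le t_n$, Duhamel's formula and \eqref{oseen} give
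$$
\|v(t')\|_{L^q}\le\|v(t)\|_{L^q}+C\Lambda^n\int_t^{t'}\frac{\|v(\tau)\|_{L^q}}{\sqrt{t'-\tau}}\,d\tau .
$$
As $t_n-t_{n-1}\le C\Lambda^{-2n}$, the singular Gronwall lemma yields $\|v(t_n)\|_{L^q}\le C\|v(t)\|_{L^q}$, with $C$ independent of $n$ and $q$. This proves \eqref{rate}.

\smallskip
\emph{Arbitrary data.} Assume that all translates of all dilates of $v_0$ belong to $\cN$. Then for each $\lambda>0$ we have $\widehat v_0(\xi)\cdot\overline{\widehat\varphi(\lambda\xi)}=0$ almost everywhere. Both vectors are multiples of $J\xi$, so $|\widehat v_0(\xi)|\,|\widehat\varphi(\lambda\xi)|=0$. Since $|\widehat\varphi|$ is radial,
$$
\int_0^\infty|\widehat\varphi(\lambda\xi)|^2\lambda\,d\lambda=\frac{\|\varphi\|_{L^2}^2}{2\pi|\xi|^2}>0 .
$$
Thus $v_0=0$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We keep the above notation and use \eqref{drift} for all $n\in\mathbb Z$. This defines a regular drift on $(-\infty,T)$ which satisfies \eqref{critical}.

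On $[0,t_1]$, solutions with data in $\cH\cap H^1$ obey
$$
\frac d{dt}\|\nabla v\|_{L^2}^2\le\|b_0\|_{L^\infty}^2\|\nabla v\|_{L^2}^2 .
$$
By density and \eqref{sup}, there is therefore a solution $w\in C([0,t_1];\cX)$ with $w(0)=\Psi$. Its pressure gradient is $-(\Id-\PP)(b_0\cdot\nabla w)\in L^2$, and
$$
w(t_1)=D_\Lambda^{-1}\cT\Psi=\mu D_\Lambda^{-1}\Psi .
$$
Consequently the formula
$$
v(t)=\mu^nD_\Lambda^{-n}w\bigl(\Lambda^{2n}(t-t_n)\bigr),\qquad t_n\le t\le t_{n+1},
$$
defines a solution on $(-\infty,T)$. It is smooth by parabolic regularity.

For $n\le0$ and $t\in[t_n,t_{n+1}]$, the bound $|\mu|\ge\Lambda^{-2\e}$ gives
$$
\|v(t)\|_{L^\infty}\le\|\nabla v(t)\|_{L^2}\le C(|\mu|\Lambda)^n\le C\Lambda^{(1-2\e)n}\le C(T-t)^{-\frac12+\e}.
$$
Since $\nabla\Psi\ne0$, the real or the imaginary part of $v$ is not constant in space. A translation in time ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
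For $t>0$, the scalar product of $(S)$ with $|D|^{2s}v$ gives
$$
\frac12\frac d{dt}\|v\|_{\dot H^s}^2+\|v\|_{\dot H^{1+s}}^2=-\bigl(b\cdot\nabla v\,\big|\,|D|^{2s}v\bigr)_{L^2}.
$$
The right-hand side vanishes for $s=0$, and it is of size $s$ in the following sense.

\begin{lemma}\label{lem3}
There is an absolute constant $C_1$ such that, for $0<s\le1/2$, any real divergence-free $b\in C_c^\infty$ and any real $v\in H^2$,
$$
\bigl|\bigl(b\cdot\nabla v\,\big|\,|D|^{2s}v\bigr)_{L^2}\bigr|\le C_1s\,\|b\|_{L^2}\|v\|_{\dot H^{1+s}}^2 .
$$
\end{lemma}

\noindent With $c_0=1/C_1$, the $\dot H^s$ norm is nonincreasing. The last assertion of the theorem is the Sobolev embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Choose $s<1/2$ with $\kappa s>2$. Put $\nu_n=(n+n_0)^{-\kappa}$ for $n\ge0$, where $n_0\geq1$ is a large integer. Define
$$
t_0=0,\qquad t_{n+1}=t_n+4\pi\nu_nR_n^2,\qquad T=\lim t_n .
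$$
We use Lemma \ref{lem2} with $N=1$, and no periods of rest:
$$
b(t,x)=\frac1{\nu_nR_n^2}\,\Omega_1^{\nu_n}\Bigl(\frac{t-t_n}{\nu_nR_n^2},\frac x{R_n}\Bigr)Jx\qquad\text{for }t_n\le t\le t_{n+1}.
$$
On this interval $\|b(t)\|_{L^2}\le C/\nu_n$. Also $T-t\le2^{-n}T$, since $(\nu_n)$ decreases. Hence $\|b(t)\|_{L^2}\le C\log^\kappa\bigl(eT/(T-t)\bigr)$.

By scaling and Lemmas \ref{lem1} and \ref{lem2}, the propagator from $t_n$ to $t_{n+1}$ sends $V_{R_n}$ to $-V_{R_{n+1}}$, up to an error $C\nu_n^{s/2}$ in $L^2$. By \eqref{energy}, these propagators are contractions, so the errors at worst add up. Their sum $C\sum_n(n+n_0)^{-\kappa s/2}$ tends to $0$ as $n_0\to\infty$.

Let $W_R$ be the real part of $V_R$, normalized in $L^2$. Take a smooth compactly supported $v_0\in L^2_\sigma$ of norm $1$ with $\|v_0-W_1\|_{L^2}\le\e/2$. For $n_0$ large enough we get
\begin{equation}\label{close}
\|v(t_n)-(-1)^nW_{R_n}\|_{L^2}\le\e\qquad\text{for all }n.
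\end{equation}
As $W_{R_n}=D_{R_n}W_1$ and $R_n\to0$, this proves the concentration.

For a divergence-free test function $\psi$,
$$
\Bigl|\frac d{dt}(v\,|\,\psi)_{L^2}\Bigr|\le\|\Delta\psi\|_{L^2}+\|b(t)\|_{L^2}\|\nabla\psi\|_{L^\infty},
$$
and the right-hand side is integrable on $(0,T)$. So $v(t)$ has a weak limit $v(T)$. Since $W_{R_n}$ tends weakly to $0$, \eqref{close} gives $\|v(T)\|_{L^2}\le\e$. Finally \eqref{energy} and \eqref{close} yield
$$
\|v(T)\|_{L^2}^2+2\int_0^T\|\nabla v\|_{L^2}^2\,dt\le\e^2+1-(1-\e)^2=2\e<1 .
$$
A change of scale makes $T$ equal to $1$.
\end{proof}

\section{Proof of the three lemmas}\label{sec3}

We write $A_R$ for the operator $A_\Omega$ with $\Omega=\mathbf 1_{B_R}$.

\begin{proof}[Proof of Lemma \ref{lem1}]
We first diagonalize $A_R$. Let $\cH^{\rm in}$ be the space of $v\in\cH$ whose profile vanishes for $r\ge R$, and let $\cH^{\rm out}$ be the space of those whose profile vanishes for $r\le R$. The profile of $v-f_v(R)V_R$ vanishes at $R$. Together with \eqref{repro}, this gives the orthogonal decomposition
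$$
\cH=\cH^{\rm in}\oplus\C V_R\oplus\cH^{\rm out}.
$$
On $\cH^{\rm out}$ we have $A_R=0$. On $\cH^{\rm in}$ we have $A_Rv=\PP(2iv+Jv)=2iv$, since $Jv$ is a gradient. As $A_R$ is skew-adjoint, it also preserves $\C V_R$.

In $B_R$, with $z=x_1+ix_2$, we have $V_R=R^{-2}(-2iz,2z)$. Therefore $(2i+J)V_R=\partial_\theta V_R=iV_R$ in $B_R$. By \eqref{norm}, exactly half of the energy of $V_R$ lies in $B_R$. Hence
$$
(A_RV_R\,|\,V_R)_{L^2}=\frac i2\|V_R\|_{L^2}^2,\qquad\text{so that}\qquad A_RV_R=\frac i2V_R .
$$
The eigenvalues of $A_R$ are thus $2i$, $i/2$ and $0$, and a full turn is a reflection:
\begin{equation}\label{reflection}
e^{-2\pi A_R}v=v-2f_v(R)V_R .
\end{equation}

Let $v^j$ be the inviscid solution at time $4\pi j$, and put $a=f_{v^j}(R_j)$ and $c=f_{v^j}(R_{j+1})$. The profile of $V_{R_j}$ at $R_{j+1}$ equals $1/2$, and so does that of $V_{R_{j+1}}$ at $R_j$. Applying \eqref{reflection} first with $R_{j+1}$ and then with $R_j$, we get
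\begin{equation}\label{step}
v^{j+1}=v^j-2cV_{R_{j+1}}-2(a-c)V_{R_j}.
\end{equation}
This has two consequences.
\begin{itemize}
\item The profile of $v^{j+1}$ at $R_{j+1}$ is $c-2c-(a-c)=-a$. By induction, $f_{v^j}(R_j)=(-1)^jf_v(1)$.
\item On $(0,R_{j+1}]$ the profile of $v^{j+1}-v^j$ is a multiple of $r^2$. So $d_k(v^{j+1})=d_k(v^j)$ for $k\ge j+1$. By induction, $d_j(v^j)=d_j(v)$.
\end{itemize}
Substituting $a=(-1)^jf_v(1)$ and $c=a/2+d_j(v)$ in \eqref{step} gives
$$
v^{j+1}-v^j=f_v(1)\bigl((-1)^{j+1}V_{R_{j+1}}-(-1)^jV_{R_j}\bigr)+2d_j(v)\bigl(V_{R_j}-V_{R_{j+1}}\bigr).
$$
Summing over $j$ proves the formula. For $v=V_1$, all the $d_j(v)$ vanish.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
Here constants depend on $N$ and $s$ only. Choose $\Omega_N^\nu$ as in the statement, with
\begin{equation}\label{approx}
\int_0^{4\pi N}\|\Omega_N^\nu(t)-\Omega_N(t)\|_{L^{2/s}}\,dt\le\nu .
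\end{equation}
Write $A(t)=A_{\Omega_N(t)}$ and $A^\nu(t)=A_{\Omega^\nu_N(t)}$. Let $u$ and $u^\nu$ be the inviscid and viscous solutions with datum $v$. Let $\|v\|_*$ stand for either $\|v\|_{H^s}$ or $\|\nabla v\|_{L^2}$; we may assume it is finite.

Fix $\chi\in C_c^\infty(\R^2)$ equal to $1$ on $B_1$. In both cases $\|\chi v\|_{H^s}\le C\|v\|_*$; in the second case this follows from \eqref{sup}. The indicator function of a disc is a multiplier of $H^s$, so
$$
\|A(t)g\|_{H^s}\le C\|\chi g\|_{H^s}\le C\|g\|_{H^s}.
$$
The difference $z=u-v$ solves $\partial_tz+Az=-Av$ with $z(0)=0$. By Gronwall's lemma, $\|z(t)\|_{H^s}\le C\|v\|_*$. It follows that
\begin{equation}\label{inviscid}
\|\chi u(t)\|_{H^s}+\|A(t)u(t)\|_{H^s}\le C\|v\|_*\qquad\text{for }0\le t<4\pi N .
\end{equation}

Put $E(t)=e^{\nu t\Delta}$. Subtracting the integral forms of the two equations, we obtain
\begin{align*}
(u^\nu-u)(t)={}&(E(t)-\Id)v-\int_0^t\bigl(E(t-\tau)-\Id\bigr)Au\,d\tau\\
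&-\int_0^tE(t-\tau)(A^\nu-A)u\,d\tau-\int_0^tE(t-\tau)A^\nu(u^\nu-u)\,d\tau .
\end{align*}
By \eqref{heat} and \eqref{inviscid}, the first two terms are bounded in $L^2$ by $C\nu^{s/2}\|v\|_*$. For the third, H\"older's inequality gives
$$
\|(A^\nu-A)u\|_{L^2}\le3\|\Omega_N^\nu-\Omega_N\|_{L^{2/s}}\|\chi u\|_{L^{2/(1-s)}} .
$$
By the Sobolev embedding, \eqref{approx} and \eqref{inviscid}, this term is at most $C\nu\|v\|_*$. Therefore
$$
\|(u^\nu-u)(t)\|_{L^2}\le C\nu^{s/2}\|v\|_*+3\int_0^t\|(u^\nu-u)(\tau)\|_{L^2}\,d\tau ,
$$
and Gronwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem3}]
Call $I$ the scalar product to be estimated. Since $b\cdot\nabla$ is skew-symmetric,
$$
2I=\bigl([\,|D|^{2s},b\cdot\nabla]v\,\big|\,v\bigr)_{L^2}.
$$
The condition $\dive b=0$ gives $\widehat b(\xi-\eta)\cdot\eta=\widehat b(\xi-\eta)\cdot\xi$. This quantity is thus at most $|\widehat b(\xi-\eta)|\min(|\xi|,|\eta|)$ in modulus. Put $g(\xi)=|\xi|^{1+s}|\widehat v(\xi)|$. By symmetry in $(\xi,\eta)$,
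$$
|I|\le C\iint_{|\eta|\le|\xi|}|\widehat b(\xi-\eta)|\,g(\eta)\,K(\xi,\eta)\,g(\xi)\,d\eta\,d\xi ,
$$
where
$$
K(\xi,\eta)=\frac{|\eta|\bigl(|\xi|^{2s}-|\eta|^{2s}\bigr)}{(|\xi||\eta|)^{1+s}}=\frac{\rho^{-s}-\rho^s}{|\xi|}\qquad\text{with }\rho=\frac{|\eta|}{|\xi|}.
$$
For each $\xi\neq0$,
$$
\int_{|\eta|\le|\xi|}K(\xi,\eta)^2\,d\eta=2\pi\int_0^1(\rho^{-s}-\rho^s)^2\rho\,d\rho=\frac{2\pi s^2}{1-s^2}.
$$
The Cauchy--Schwarz inequality, applied to $|\widehat b(\xi-\eta)|g(\eta)$ and $K(\xi,\eta)g(\xi)$, yields $|I|\le Cs\|b\|_{L^2}\|g\|_{L^2}^2$.
\end{proof}

\appendix
\section{}

We use the unitary Fourier transform and the norms $\|g\|_{\dot H^s}=\|\,|\xi|^s\widehat g\,\|_{L^2}$. For $0\le\sigma\le1$ and $t>0$, Plancherel's formula gives
\begin{equation}\label{heat}
\|\nabla e^\Delta g\|_{L^2}\le\|g\|_{\dot H^\sigma}\qquad\text{and}\qquad\|(e^{t\Delta}-\Id)g\|_{L^2}\le t^{\sigma/2}\|g\|_{\dot H^\sigma}.
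\end{equation}
The kernel of $e^{t\Delta}\PP\dive$ has $L^1$ norm $Ct^{-1/2}$, so that
\begin{equation}\label{oseen}
\|e^{t\Delta}\PP\dive F\|_{L^q}\le Ct^{-1/2}\|F\|_{L^q},\qquad1\le q\le\infty .
\end{equation}
We also use two classical theorems.

\smallskip
\emph{Multipliers} \cite{St}. For $0\le s<1/2$, multiplication by the indicator function of a disc is bounded on $H^s(\R^2)$. In particular $V_R\in H^s$ for these $s$, since $V_R$ coincides with an $H^1$ field on each side of the circle $|x|=R$.

\smallskip
\emph{Perturbation of an isolated eigenvalue} \cite[Chapter IV, \S3]{K}. Let $P$ be a bounded operator on a complex Banach space. Assume that its spectrum consists of $0$ and an algebraically simple eigenvalue $\mu_0>0$, with eigenvector $\Phi$. For every $\delta>0$ there is $\eta>0$ such that the following holds whenever $\|\cT-P\|\le\eta$. The operator $\cT$ has an algebraically simple eigenvalue $\mu$ with $|\mu-\mu_0|\le\mu_0/4$, and an associated eigenvector $\Psi$ with $\|\Psi-\Phi\|\le\delta$. The rest of its spectrum lies in $\{|\zeta|\le\mu_0/4\}$. Writing the spectral projection for $\mu$ as $\ell(\cdot)\Psi$, one obtains the last estimate in \eqref{spectral}.

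\smallskip
The remaining facts concern the space $\cH$.

\begin{lemma}\label{lemA}
The space $\cH$ consists exactly of the fields $v=\nabla^\perp(f_v(r)e^{2i\theta})$ for which
\begin{equation}\label{norm}
\|v\|_{L^2}^2=2\pi\int_0^\infty\Bigl(|f_v'|^2+\frac{4|f_v|^2}{r^2}\Bigr)r\,dr
\end{equation}
is finite. For such a field, $\PP Jv=0$, and for all $R>0$,
\begin{gather}
(v\,|\,V_R)_{L^2}=8\pi f_v(R),\label{repro}\\
|f_v(R)|\le\|v\|_{L^2(B_R)}.\label{local}
\end{gather}
If moreover $v\in H^1$, then
\begin{equation}\label{sup}
\|v\|_{L^\infty}\le\|\nabla v\|_{L^2}\qquad\text{and}\qquad|f_v(R)|\le R\|\nabla v\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
A field with the symmetry of $\cH$ has the form $e^{2i\theta}(a(r)e_r+c(r)e_\theta)$. Its divergence vanishes for $r>0$ if and only if $(ra)'+2ic=0$. With $f_v=ira/2$, this means
$$
v=e^{2i\theta}\Bigl(-\frac{2if_v}r\,e_r+f_v'\,e_\theta\Bigr)=\nabla^\perp\bigl(f_ve^{2i\theta}\bigr),
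$$
and \eqref{norm} follows.

In the variable $y=\log r$, the right-hand side of \eqref{norm} is $2\pi\int_\R(|\partial_yf_v|^2+4|f_v|^2)\,dy$. Thus profiles in $C_c^\infty(0,\infty)$ are dense among the profiles of finite norm. This shows that every profile of finite norm defines an element of $\cH$, and that $Jv=-\nabla(f_ve^{2i\theta})$ is annihilated by $\PP$.

The profile of $V_R$ is $h(y)=e^{-2|y-\log R|}$. It satisfies $-h''+4h=4\delta_{\log R}$, which gives \eqref{repro}. Inequality \eqref{local} follows from
$$
|f_v(R)|^2\le2\int_{-\infty}^{\log R}|f_v||\partial_yf_v|\,dy .
$$

Finally, the eigenvalues of the normal matrix $2i+J$ are $i$ and $3i$. Hence $|v|\le|\partial_\theta v|\le r|\nabla v|$. Since $|v|$ is radial,
$$
|v(x)|^2\le2\int_{|x|}^\infty|v||\partial_rv|\,dr\le\frac1\pi\|\nabla v\|_{L^2}^2 .
$$
Together with $|f_v(r)|=r|a(r)|/2$, this proves \eqref{sup}.
\end{proof}

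\end{document}
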